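# Solomon's product formula for free subarrangements of classical Coxeter arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möller and Röhrle showed that, for a restriction of a classical Coxeter arrangement, the rank-generating function of the poset of regions factors according to the exponents. We prove this for every free subarrangement of the Coxeter arrangement of type $D_n$, and for every free restriction of such a subarrangement. We show that the statement is false for free subarrangements of type $B_n$ when $n$ is large. The positive result rests on a classification of all free subarrangements in types $B_n$ and $D_n$.

## 1. Introduction

Arrangements are real and central unless stated otherwise. See [OT] for general background. Put $[m]=1+t+\dots+t^{m-1}$. For a region $B$ of $\mathcal A$ let
$$\zeta(\mathcal A,B)=\sum_C t^{d(B,C)},$$
where $C$ runs over the regions and $d$ counts separating hyperplanes. We say that $\mathcal A$ has the *Solomon property* if it is free and, for some $B$,
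$$\zeta(\mathcal A,B)=\prod_{e\in\exp\mathcal A}[e+1].$$
For a finite set $V$, let $\mathcal D_V$ consist of the hyperplanes $x_u=\pm x_v$ ($u\ne v$) of $\mathbb R^V$. Let $\mathcal B_V$ consist of these and the coordinate hyperplanes. We write $\mathcal D_n$ and $\mathcal B_n$ if $|V|=n$.

### Previous results

Solomon proved the property for Coxeter arrangements. Möller and Röhrle [MR] proved it for all their restrictions, apart from some exceptions in type $E_8$. It is also known for:

* supersolvable and inductively factored arrangements [BEZ, JP];
* ideal subarrangements of Weyl arrangements [AHMMS], after partial results in [ST, Rö];
* inversion arrangements of rationally smooth Weyl group elements [OY, Sl];
* nice subarrangements of $\mathcal B_n$, by recent work of Liang, Wang and Zhou [LWZ].

In type $A$, the free subarrangements correspond to chordal graphs and are supersolvable. Free subarrangements of $\mathcal B_n$ were classified by Edelman and Reiner [ER] when they contain the braid arrangement. They were classified by Torielli and Tsujie [TT], building on [STT], when they contain all coordinate hyperplanes. To our knowledge the general classification was open, even for $\mathcal D_n$.

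### New results

**Theorem A.** *Let $\mathcal A$ be any free subarrangement of $\mathcal D_n$. Then $\mathcal A$, and every free restriction $\mathcal A^X$, has the Solomon property.*

The braid arrangement lies in $\mathcal D_n$, and $\mathcal B_n$ is a restriction of $\mathcal D_{2n}$. So Theorem A contains the theorem of [MR] for types $A$, $B$ and $D$. We make no new claim about the exceptional types.

To state the classification we need one family of arrangements and two operations.

A graph on $\{1,\dots,r\}$ is *shifted* if replacing one end of an edge by a smaller vertex, different from the other end, always gives an edge. A graph has a shifted labelling if and only if it is *threshold*: it has no four vertices with edges $ab,cd$ and non-edges $ac,bd$. Threshold graphs are chordal and closed under complement. A threshold graph without isolated vertices has a vertex adjacent to all others.

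**Basic arrangements.** Let $r\ge0$ and $s\ge1$. Take:

* a shifted graph $\Delta$ on $\{1,\dots,r\}$, in which $i$ has $\nu_i$ smaller neighbours;
* a graph $P$ on $\{0,\dots,s\}$ in which the set $N_j$ of smaller neighbours of each $j$ is a clique, and $0\notin N_s$.

Use coordinates $y_1,\dots,y_r,z_0,\dots,z_{s-1}$ and put $z_s=-z_0$. The *basic arrangement* $\mathcal T=\mathcal T(\Delta,P)$ has the hyperplanes
$$y_i=y_j\ (i<j),\qquad y_i=-y_j\ (ij\in\Delta),\qquad y_i=z_j\ (0\le j\le s),\qquad z_j=z_l\ (jl\in P).$$
We will see that it is free with exponents
$$i+\nu_i\quad(1\le i\le r),\qquad r+|N_j|\quad(1\le j\le s).\tag{1}$$

**Operations on an arrangement $\mathcal A$.**

* **(S)** Take a finite set $K$ of linear forms whose pairwise differences define hyperplanes of $\mathcal A$. Adjoin a new coordinate $x$ and the hyperplanes $x=\ell$ for $\ell\in K$. The *new exponent* is $|K|$.
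* **(J)** Suppose $\mathcal A\subseteq\mathcal B_V$ contains $\mathcal B_R$, where $R\subseteq V$ has size $k\ge0$. Adjoin a basic arrangement $\mathcal T$ on a new set $U$ of coordinates, and all hyperplanes $x_u=\pm x_v$ with $u\in U$, $v\in R$. The *new exponents* are the numbers (1), each increased by $2k$.

For $\mathcal A\subseteq\mathcal B_V$ and $W\subseteq V$, let $\mathcal A[W]\subseteq\mathcal B_W$ consist of the hyperplanes involving only coordinates in $W$. Up to unused coordinates it is a localization, so it is free if $\mathcal A$ is.

**Theorem B.** *Let $\mathcal A\subseteq\mathcal B_V$ and $L=\{v:\{x_v=0\}\in\mathcal A\}$. Then $\mathcal A$ is free if and only if $\mathcal A[L]$ is free and $\mathcal A$ arises from it by operations* (S) *and* (J)*, up to sign changes of coordinates. In that case $\exp\mathcal A$ consists of $\exp\mathcal A[L]$ and the new exponents. Moreover, for every region $B_0$ of $\mathcal A[L]$ there is a region $B$ of $\mathcal A$ with*
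$$\zeta(\mathcal A,B)=\zeta(\mathcal A[L],B_0)\prod_{e\ \mathrm{new}}[e+1].$$

Freeness of $\mathcal A[L]$ is decided by [TT], so this completes the classification of free subarrangements of $\mathcal B_n$. It also gives the Solomon property for every free $\mathcal A$ with $\mathcal A[L]$ supersolvable. Some condition on $\mathcal A[L]$ is necessary:

**Theorem C.** *For all large $n$, some free subarrangement of $\mathcal B_n$ does not have the Solomon property.*

## 2. The constructions are free

**Lemma 2.1.** *Operations* (S) *and* (J) *preserve freeness and add the new exponents.*

*Proof.* For (S), add the hyperplanes one at a time. The restriction to each is isomorphic to $\mathcal A$, so the addition theorem [OT, Thm. 4.51] applies.

For (J), take homogeneous bases of $D(\mathcal A)$ and $D(\mathcal T)$. Let $\eta$ belong to the first. Since $\mathcal B_R\subseteq\mathcal A$, there are polynomials $g_j$ with $\eta(x_v)=\sum_{j=1}^k g_jx_v^{2j-1}$ for all $v\in R$. Define $\eta(x_u)$ for $u\in U$ by the same formula. Replace each $\theta$ in the second basis by
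$$\sum_{u\in U}\theta(x_u)\prod_{v\in R}(x_u^2-x_v^2)\,\partial_u .$$
All these derivations are logarithmic for the new arrangement. Their matrix is block triangular, and its determinant is the defining polynomial up to a nonzero scalar. Saito's criterion therefore applies whenever $\mathcal T$ is free.

It remains to show that $\mathcal T$ is free with exponents (1). We use induction on $r$ and then on $|\Delta|$. If $\Delta$ has no edges, $\mathcal T$ is the graphic arrangement of the join of $P$ and $K_r$, taken modulo the all-ones vector. The order $z_0,y_1,\dots,y_r,z_1,\dots,z_s$ builds it by (S) and gives (1).

Otherwise let $i$ be the largest non-isolated vertex of $\Delta$ and put $j=\nu_i$. Then $\Delta-ij$ is shifted. The restriction of $\mathcal T$ to $y_i=-y_j$ arises from $\mathcal B_1$ by (J), with $k=1$ and the basic arrangement $\mathcal T(\Delta-\{i,j\},P)$. By induction it is free, and its exponents are as follows.

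* The exponent $1$ and the vertices $l<j$ give $1,3,\dots,2j-1$. These are the numbers $l+\nu_l$ for $l\le j$.
* A vertex $l$ with $j<l<i$ gives $(l-1)+(\nu_l-1)+2$.
* A vertex $l>i$ gives $(l-2)+\nu_l+2$.
* The graph $P$ gives the numbers $(r-2)+|N_l|+2$.

This is the list (1) without $i+\nu_i$. The addition theorem finishes the proof. ∎

## 3. The product formula

Fix a basic arrangement $\mathcal T$ in $\mathbb R^n$, where $n=r+s$. Let $B_{\mathcal T}$ be the region containing the points with
$$0<z_0<y_1<\dots<y_r<z_1<\dots<z_{s-1}.$$
Write $\sigma(\kappa)$ for the sum of the coordinates of a point $\kappa$. If $\kappa$ lies on no hyperplane, let $d(\kappa)$ be the distance of its region from $B_{\mathcal T}$. Call the integers in $[-k,k]$ *colours*, and put
$$X(k)=\sum_\kappa t^{d(\kappa)+\sigma(\kappa)},\qquad \langle e\rangle=t^k+t^{k-1}+\dots+t^{e-k}.$$
The sum is over the integer points of $[-k,k]^n$ lying on no hyperplane of $\mathcal T$.

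**Proposition 3.1.** *For $k>n$ we have $X(k)=\prod_{e\in\exp\mathcal T}\langle e\rangle$.*

We will use the following observation repeatedly.

> $(*)$ Let $F$ be a set of colours. As $c$ runs downwards through the other colours, $c+\#\{f\in F:f>c\}$ takes the values $k,k-1,\dots,|F|-k$.

Call a tuple of colours $y=(y_1,\dots,y_r)$ *proper* if its entries are distinct and $y_i+y_j\ne0$ for $ij\in\Delta$. Give it the weight
$$w(y)=t^{\sigma(y)+\#\{i<j\,:\,y_i>y_j\}+\#\{ij\in\Delta\,:\,y_i+y_j<0\}}.$$
For $E\subseteq\{1,\dots,k\}$ with sum $\sigma(E)$, let $g_k(E)$ be the total weight of the proper tuples whose set of negative entries is $-E$. Let $g_k^*(E)$ be the part coming from tuples with no zero entry. The next proof is a signed variant of the colour exchange of Shareshian and Wachs [SW].

**Lemma 3.2.** *For fixed $k$, both $t^{\sigma(E)}g_k(E)$ and $t^{\sigma(E)}g_k^*(E)$ depend only on $|E|$.*

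*Proof.* It suffices to show that replacing $a\in E$ by $a+1\notin E$ divides the total weight by $t$. Fix the index $i$ whose colour moves from $-a$ to $-a-1$. Fix the set $J$ of indices with colours in $\{a,a+1\}$, and fix all remaining entries. Comparisons with those remaining entries are unaffected by the move. Now sum over the colours on $J$.

If $i$ has no $\Delta$-neighbour in $J$, only $\sigma$ changes, by $-1$. If it has two, there are no proper tuples before or after the move.

Suppose it has exactly one neighbour $j\in J$. Then $y_j=a+1$ before the move and $y_j=a$ after it. So $y_i+y_j$ becomes negative, which contributes a factor $t$. If $J=\{j\}$, then $\sigma$ drops by $2$. If $J=\{j,j'\}$, then $j<j'$ because $\Delta$ is shifted; hence $\sigma$ drops by $1$ and the inversion $(j,j')$ disappears. In both cases the overall factor is $t^{-1}$. ∎

A proper tuple leaves $M=2k+1-r$ colours unused. Number them $1,\dots,M$ from the top. Consider pairs $(y,z_0)$ with $y$ proper and both $z_0$ and $-z_0$ unused. Let $\alpha$ and $\beta$ be the numbers of $z_0$ and $-z_0$, and put
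$$\omega(y,z_0)=w(y)\,t^{\#\{i\,:\,y_i<z_0\}}.$$
Let $W_h^+$, $W_h^0$, $W_h^-$ be the total $\omega$-weights of the pairs with $\beta=h$ and with $z_0>0$, $z_0=0$, $z_0<0$ respectively. Note that $W_1^+=W_M^-=0$.

**Lemma 3.3.** *For $k>n$ and $1\le h<M$,*
$$W^+_{h+1}=W^+_h+W^0_h,\qquad W^-_h=W^-_{h+1}+W^0_{h+1}.$$

*Proof.* For $|E|\le r$ and $a\in\{0,\dots,k\}\setminus E$, let $\Omega(E,a)$ be the total weight of the pairs in which $z_0=a$ and $y$ has negative entries $-E$. We claim that it does not depend on $a$.

Let $a\ge1$ and $b=\#\{e\in E:e>a\}$. Delete the colours $\pm a$ and close the two gaps. This turns $y$ into a proper tuple $y'$ with colours in $[1-k,k-1]$, and $E$ into a set $E'$ with $\sigma(E')=\sigma(E)-b$. We have $\omega(y,a)=t^{r-b}w(y')$, so
$$t^{\sigma(E)}\Omega(E,a)=t^r\,t^{\sigma(E')}g_{k-1}(E').$$
By Lemma 3.2 this depends only on $|E|$. The same holds for $t^{\sigma(E)}\Omega(E,0)=t^{|E|}t^{\sigma(E)}g_k^*(E)$. To compare the two, choose $E$ with $1\notin E$. Changing $z_0$ from $0$ to $1$, and an entry $y_i=1$ (if there is one) to $0$, is then a weight-preserving bijection. This proves the claim. Write $\Omega(E)$ for the common value.

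For fixed $E$, the number $M-\beta$ of unused colours below $-a$ takes each value $0,\dots,k-|E|$ exactly once. The largest value occurs at $a=0$. So both sides of the first identity equal $\sum\Omega(E)$, summed over the sets $E$ with $k-|E|\ge M-h$.

Negating all colours replaces $\beta$ by $M+1-\beta$ and $\omega$ by $t^{\binom r2+|\Delta|+r}/\omega$. Hence the second identity follows from the first. ∎

*Proof of Proposition 3.1.* We may treat $t$ as a positive real number. Given $h_0\in\{1,\dots,M\}$, choose $h_1,\dots,h_s$ successively at random, with
$$h_j\in\{1,\dots,M\}\setminus\{h_l:l\in N_j\}.$$
The excluded values are distinct because $N_j$ is a clique. For $j<s$, give the $a$-th smallest available value the probability $t^{k+1-a}/\langle r+|N_j|\rangle$. For $j=s$, give this probability to the $a$-th largest. Let $T(\alpha,\beta)$ be the probability that $h_s=\beta$ when $h_0=\alpha$.

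Read $h_j$ as the number of the colour of $z_j$. For $0<j<s$, observation $(*)$ shows that the numerator $t^{k+1-a}$ is $t^{z_j}$ times the contribution to $t^{d(\kappa)}$ of the hyperplanes $z_j=y_i$ and $z_j=z_l$ ($l\in N_j$). For $j=s$ the mirror image of $(*)$ gives the same statement, with $t^{-z_s}=t^{z_0}$ in place of $t^{z_j}$. The remaining factors of $t^{d(\kappa)+\sigma(\kappa)}$ make up $\omega$. Therefore
$$X(k)=\prod_{j=1}^s\langle r+|N_j|\rangle\ \sum_{(y,z_0)}\omega(y,z_0)\,T(\alpha,\beta).\tag{2}$$

Fix $h$. Given the earlier choices, the probability that $h_j\le h$ depends only on the number of $l\in N_j$ with $h_l\le h$. By induction, the joint law of the indicators of the events $h_j\le h$ depends on $\alpha$ only through whether $\alpha\le h$. So the probability that $h_s\le h$ has one value $a_h$ for all $\alpha\le h$, and one value $b_h$ for all $\alpha>h$. Here $b_0=0$ and $a_M=1$.

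The sign of $z_0$ is the sign of $\beta-\alpha$. Thus the sum in (2) equals
$$\sum_{h=2}^M W_h^+(a_h-a_{h-1})+\sum_{h=1}^M W_h^0(a_h-b_{h-1})+\sum_{h=1}^{M-1}W_h^-(b_h-b_{h-1}).$$
By Lemma 3.3, the coefficients of $a_h$ and $b_h$ vanish for $1\le h<M$. What remains is
$$W_M^++W_M^0=\sum_hW_h^0=\sum_y w(y)\,t^{\#\{i\,:\,y_i<0\}},$$
where $y$ runs over the proper tuples with no zero entry.

Choose $y_1,\dots,y_r$ in turn. The colours forbidden for $y_i$ are $0,y_1,\dots,y_{i-1},-y_1,\dots,-y_{\nu_i}$. They are distinct because $\Delta$ is shifted. By $(*)$ the last sum is $\prod_i\langle i+\nu_i\rangle$. ∎

**Proposition 3.4.** *Let $\mathcal A'$ arise from $\mathcal A$ by* (S) *or* (J)*. For every region $B$ of $\mathcal A$ there is a region $B'$ of $\mathcal A'$ with*
$$\zeta(\mathcal A',B')=\zeta(\mathcal A,B)\prod_{e\ \mathrm{new}}[e+1].$$

*Proof.* For (S) this is the argument of [BEZ]. Over each region of $\mathcal A$ lies a chain of $|K|+1$ regions, and we take the top one over $B$.

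For (J), take $B'$ over $B$, with $x_U\in B_{\mathcal T}$ and all $x_u$ very large. At a point of a region of $\mathcal A$, the numbers $|x_v|$ for $v\in R$ are distinct and nonzero. An odd increasing homeomorphism of $\mathbb R$ takes them to $\frac12,\dots,k-\frac12$, and it preserves the signs of all forms $x_u\pm x_{u'}$. Hence $\zeta(\mathcal A',B')=\zeta(\mathcal A,B)Z(k)$, where $Z(k)$ is the distance enumerator of the affine arrangement
$$\mathcal T\cup\{x_u=\pm\tfrac12,\dots,\pm(k-\tfrac12)\ :\ u\in U\}.$$

For a region $C$ of $\mathcal T$ put $\Pi_C=\overline C\cap[-1,1]^n$. Rounding to the nearest colour is odd and monotone, so it maps $C$ into $k\Pi_C$. Conversely, every integer point of $k\Pi_C$ is a limit of points of $C$. So the affine regions inside $C$ correspond to these integer points, and
$$F(u):=\sum_{k\ge0}t^{-kn}Z(k)u^k=\sum_Ct^{d(B_{\mathcal T},C)}\sum_{k\ge0}u^k\sum_{\kappa\in k\Pi_C\cap\mathbb Z^n}t^{-\sigma(\kappa)}.$$

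Stanley's reciprocity theorem [St] says that inverting all variables in the integer-point generating function of a pointed rational cone gives $(-1)^{\dim}$ times that of its interior. Applied to the cones over the $\Pi_C$, it gives
$$F(u)=(-1)^{n+1}F^\circ(1/u),\qquad F^\circ(u)=\sum_{k\ge1}X(k-1)u^k.$$

Put $\phi(k)=\prod_{e\in\exp\mathcal T}(t^{e+1-k}-t^k)/(1-t)$, a linear combination of geometric sequences. By Proposition 3.1, $F^\circ(u)-\sum_{k\ge1}\phi(k)u^k$ is a polynomial without constant term. Both rational functions are finite at $u=\infty$, so this polynomial is zero. Summing geometric series gives $F^\circ(1/u)=-\sum_{k\ge0}\phi(-k)u^k$. Therefore
$$Z(k)=(-1)^nt^{kn}\phi(-k)=\prod_{e\in\exp\mathcal T}[e+2k+1].\qquad∎$$

## 4. Consequences of freeness

Let $\mathcal A\subseteq\mathcal B_V$ and put $x_{-v}=-x_v$. Define a graph $\Gamma$ on $\pm V$: distinct $p,q$ are *adjacent*, written $p\sim q$, if $\{x_p=x_q\}\in\mathcal A$. Write $|p|\in V$ for the vertex under $p$. A vertex $v$ is *looped* if $v\sim-v$, that is, if $v\in L$.

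Distinct $u,v\in V$ are *joined* if $u\sim v$ or $u\sim-v$. They form a *digon* if both hold. Being joined defines a graph $G$ on $V$.

A set $D\subseteq V$ that is connected in $G$ is *balanced* if $\Gamma[\pm D]$ has two components, denoted $\tilde D$ and $-\tilde D$. Otherwise it is *unbalanced*, and the equations of $\mathcal A[D]$ force $x_D=0$. Both terms include connectedness.

A *hole* is a set $C\subseteq V$ of size $m\ge3$ such that $\Gamma[\pm C]$, ignoring edges $v\sim-v$, is a $2m$-cycle. Considering a shortest cycle with an odd number of negative edges shows that an unbalanced set contains a looped vertex, a digon or a hole.

A *cocycle* is a real function $c(p,q)$, defined for $p\sim q$ with $q\ne-p$, such that:

* $c(p,q)=-c(q,p)=c(-p,-q)$;
* $c$ sums to zero around every triangle of such edges;
* $c(p,q)=c(p,-q)$ on every digon with both ends looped.

**Lemma 4.1.** *Let $\mathcal A$ be free.*

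**(a)** *Every chordless cycle of length at least $4$ in $\Gamma$ contains a pair $\pm p$.*

**(b)** *Let $D_1,D_2\subseteq V-v$ be disjoint and not joined to each other. If $D_1\cup v$ and $D_2\cup v$ are unbalanced, then $v$ is looped.*

**(c)** *Let $Z$ be a cycle of $G$ such that, for each $v\in Z$, the path $Z-v$ lies in an unbalanced component of $G-v$. Then every cocycle sums to zero along every path of $\Gamma$ that goes once around $Z$.*

**(d)** *Suppose $\mathcal A$ has $N\ge1$ hyperplanes and rank $n$. Suppose no flat of codimension two lies on four hyperplanes, and $\tau$ such flats lie on three. Then $\tau\ge2N-3n+1$.*

**(e)** *No hole contains a looped vertex.*

**(f)** *Let $A\subseteq\pm V$ satisfy $A\cap-A=\emptyset$ and $p\not\sim-q$ for distinct $p,q\in A$. Let $K$ be a clique of $\Gamma$ disjoint from $\pm A$. Then $\Gamma[A\cup K]$ is chordal.*

*Proof.* We first recall a local-to-global principle; compare [BT] and [DP, Thm. 1.1]. Let $\alpha_H$ be a form defining $H$, and let polynomials $g_H$ be given. *If the system $\theta(\alpha_H)\equiv g_H\pmod{\alpha_H}$ can be solved by a polynomial derivation on each localization of rank at most two, then it can be solved on $\mathcal A$.*

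Indeed, let $Q$ be the cokernel of $\mathrm{Der}\to\bigoplus_H\mathbb R[x]/(\alpha_H)$. It has the free resolution
$$0\to D(\mathcal A)\to\mathrm{Der}\oplus\mathbb R[x]^{\mathcal A}\to\mathbb R[x]^{\mathcal A}\to Q\to0 .$$
So its associated primes have height at most two. The class of $(g_H)$ vanishes at all primes of height at most two, and is therefore zero. Homogeneous data have a homogeneous solution. Localizations with at most two hyperplanes impose no condition. The others are supported on an edge or a triangle of $G$.

(a) Otherwise the cycle gives a localization that is a circuit with at least four elements. Such an arrangement is not free.

(b) Suppose $v$ is unlooped, and assume $V=D_1\cup D_2\cup v$. Put $g_H=\partial_v\alpha_H$ on $\mathcal A[D_1\cup v]$ and $g_H=0$ on $\mathcal A[D_2\cup v]$. This system is locally solvable, so it has a constant solution. The first side forces its $v$-component to be $1$, and the second forces it to be $0$.

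(c) Prescribe $\theta(x_p-x_q)=c(p,q)x_p$ on $x_p=x_q$, and $\theta(x_v)=0$ on the coordinate hyperplanes of $\mathcal A$. For a digon with exactly one looped end this is solvable: linear vector fields in the plane form a four-dimensional space, and only multiples of the Euler field are tangent to three lines. In the other relevant localizations, the cocycle conditions give a diagonal solution.

So there is a global solution $\theta=\sum a_{uv}x_v\partial_u$. Evaluating at the $v$-th basis vector shows that $(a_{uv})_{u\ne v}$ lies on all hyperplanes of $\mathcal A[V-v]$. Hence $a_{uv}=0$ for all distinct $u,v\in Z$. Thus $c(p,q)=a_{|p||p|}-a_{|q||q|}$ along $Z$, and the sum telescopes.

(d) Terao's factorization theorem gives $\sum_{i<j}e_ie_j=\binom N2-\tau$, so $\tau=\sum\binom{e_i}2$. Now $\binom e2\ge2e-3$ for all integers $e$, with strict inequality for the exponent $1$.

(e) A hole with exactly one looped vertex gives a circuit with at least four elements. A hole with two or more contradicts (c): use the cocycle equal to $1$ on each forward edge of the $2m$-cycle.

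(f) By (a), a chordless cycle of length at least four contains a pair $\pm p$ from $K$. It then contains no other vertex of $K$, so it lies over a hole with the looped vertex $|p|$. This contradicts (e). ∎

We often use (a) in the following form. Suppose $p$ and $q$ both have neighbours in each of two disjoint, non-adjacent connected subsets of $\Gamma-\{p,q\}$. If no pair of opposite vertices occurs in this configuration, then $p\sim q$.

A vertex of a graph is *simplicial* if its neighbours form a clique. We use two standard forms of Dirac's theorem [Di] for a chordal graph:

* **(D1)** Outside any clique other than the whole graph there is a simplicial vertex.
* **(D2)** A vertex with a non-neighbour has a simplicial non-neighbour.

## 5. Proof of Theorem B

By Lemma 2.1 and Proposition 3.4, it remains to show that a free $\mathcal A$ arises from $\mathcal A[L]$ as stated. We use induction on $|V\setminus L|$.

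Let $U$ be a component of $G-L$, and let $R\subseteq L$ be the set of looped vertices joined to $U$. If some $v\in U$ is simplicial in $\Gamma$, then $\mathcal A$ arises from $\mathcal A[V-v]$ by (S). So assume that there is no such vertex. We show that $\mathcal A$ arises from $\mathcal A[V\setminus U]$ by (J). For this we may assume $V=U\cup R$.

Write $N(\tilde D)$ for the set of vertices of $\Gamma$ outside $\tilde D$ with a neighbour in $\tilde D$. We need three facts.

**(F1)** *If $D\subseteq U$ is balanced, then $N(\tilde D)$ is not a clique.*

Otherwise (f) and (D1) give a simplicial vertex in $\tilde D$.

**(F2)** *Let $D_1\subseteq U$ be unbalanced. Let $D_2$ be a vertex of $R$, or an unbalanced subset of $U$ disjoint from $D_1$. Then $D_1$ and $D_2$ are joined.*

Otherwise take a shortest path between them with interior in $U$. An interior vertex violates (b).

**(F3)** *If $D\subseteq U$ is balanced, then $N(\tilde D)\cap\pm R$ is a clique.*

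Suppose $p,q$ are distinct non-adjacent members. Then $q\ne-p$. If $|p|$ and $|q|$ are not joined, a shortest path between them through $D$ violates (b). So $p\sim-q$. On $\mathcal A[D\cup\{|p|,|q|\}]$ put $c=1$ on all edges from $\tilde D$ to $\{p,-q\}$. Extend by the symmetries of a cocycle, and put $c=0$ elsewhere. This is a cocycle. It has sum $-1$ along a path from $p$ through $\tilde D$ to $q$ and on to $-p$. The underlying cycle has two looped vertices, which contradicts (c).

### Case 1: there is no hole

By (F1) and (F3), $U$ is unbalanced, so it contains a digon. Let $K$ be the union of the digons in $U$. If two of them share a vertex, their other ends are joined, by (b).

Let $ab$ and $cd$ be disjoint digons in $U$. Let $\beta$ count the hyperplanes supported on $ac$ or $bd$, and $\gamma$ those supported on $ad$ or $bc$. On these four vertices $\tau=\beta\gamma$, so (d) gives
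$$(\beta-2)(\gamma-2)\ge1.$$
If $\beta,\gamma\le1$, the connecting edges, which exist by (F2), have a common vertex. This contradicts (b). So $\beta,\gamma\ge3$.

Thus $K$ is a clique of $G$, and the digons form a threshold graph on $K$ without isolated vertices. The single edges on $K$ form the complementary graph, which is chordal. None of its triangles is a hole, so after sign changes every single edge has the form $x_u=x_v$. Let $z_0$ be a vertex forming a digon with all other vertices of $K$. Then $\mathcal A[K]$ is basic, with $s=1$.

Let $v\in R$, and let $ab$ be a digon in $U$. Suppose $v$ is adjacent to $j$ of the vertices $\pm a,\pm b$. By (F2) and (b), $j\ge2$. For $j=2$ or $3$, the arrangement $\mathcal A[\{v,a,b\}]$ has $(N,\tau)=(5,1)$ or $(6,3)$, contrary to (d). So every vertex of $\pm R$ is adjacent to all of $\pm K$. By (F3), $\pm R$ is a clique.

Suppose $D$ is a component of $G[U\setminus K]$. It contains no digon or hole, so it is balanced. If $p,q\in N(\tilde D)\cap\pm K$ were distinct and non-adjacent, then $D\cup\{|p|,|q|\}$ would be unbalanced without a digon, and would contain a hole. Hence $N(\tilde D)$ is a clique, contrary to (F1). So $U=K$, as required.

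### Case 2: there is a hole $C$

By (e), $C\subseteq U$. Write its $2m$-cycle as $(u_i)_{i\in\mathbb Z/2m}$, with $u_{i+m}=-u_i$. For $p\notin\pm C$ put $I(p)=\{i:p\sim u_i\}$.

**Step 1: how vertices attach to a hole.** Let $I(p)\ne\emptyset$. By (a), each step from a member of $I(p)$ to the cyclically next one has length $1$ or at least $m$. The case $I(p)=\{i,i+m\}$ violates (b) at $|u_i|$. So either $I(p)=\mathbb Z/2m$, and we call $p$ a *hub*, or $I(p)$ is an interval with at most $m+1$ elements.

Hubs are looped, since otherwise (d) applied to $C\cup|p|$ gives $2m\ge3m-2$.

Call $p$ *long* if $I(p)$ is an interval with $m+1$ elements. Then $|p|$ is joined to all of $C$ and forms a digon with exactly one vertex of $C$, its *foot*. A non-hub forming a digon with a vertex of $C$ is long.

Regard intervals as closed arcs of the circle $\mathbb R/2m\mathbb Z$. Let $p\sim q$ with $q\ne-p$, and suppose both have nonempty intervals. An uncovered arc of length less than $m$ between points of $I(p)\cup I(q)$, together with one or both of $p,q$, violates (a). Two uncovered arcs of length $m$ mean $I(p)=\{i\}$ and $I(q)=\{i+m\}$, which violates (b). So one of the following holds:

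* $I(p)\cup I(q)$ is an arc of length at most $m$. Then the midpoints of $I(p)$ and $I(q)$ are at distance at most $m/2$.
* Both vertices are long and $I(q)=I(p)+m$. We call such an edge *exceptional*.

**Step 2.** *Let $W\supseteq C$ have at most one looped vertex and no exceptional edge. Suppose every vertex of $W\setminus C$ has a nonempty interval. Then for some $u\in C$, the component of $G[W-u]$ containing $C-u$ is balanced.*

Let $\mu(p)$ be the midpoint of $I(p)$, and put $\mu(u_i)=i$. By Step 1 we can define $c(p,q)\in[-m/2,m/2]$ by $c(p,q)\equiv\mu(q)-\mu(p)\pmod{2m}$. The sum around a triangle is a multiple of $2m$ of absolute value at most $3m/2$, so it is zero. Thus $c$ is a cocycle on $\mathcal A[W]$ with sum $m$ around $C$. Now apply (c).

It follows that *every $v\in R$ is a hub of every hole*. Indeed, by (F2) and (b), $v$ is joined to at least two vertices of $C$. If it were not a hub, $W=C\cup v$ would contradict Step 2. By (F3), $\pm R$ is now a clique.

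**Step 3.** *Every vertex of $U\setminus C$ is joined to $C$.*

Otherwise let $D$ be a component of the set of vertices of $U\setminus C$ not joined to $C$. It is balanced by (F2). Let $p\ne q$ lie in $N(\tilde D)$; then $I(p)$ and $I(q)$ are nonempty.

If $q=-p$, then (b) shows that $|p|$ is looped, so $p\sim q$. Suppose $q\ne-p$. The case $I(p)=\{i\}$, $I(q)=\{i+m\}$ violates (b) at $|u_i|$. So a path of length less than $m$ on the $2m$-cycle meets both $I(p)$ and $I(q)$, and (a) gives $p\sim q$. Thus $N(\tilde D)$ is a clique, contrary to (F1).

**Step 4.** *There is $u\in C$ that is the foot of every long vertex and satisfies:*

> **(P)** If $C\subseteq W\subseteq U$ and $W$ has no exceptional edge, then the component of $G[W-u]$ containing $C-u$ is balanced.

If there is no long vertex, apply Step 2 to $U$. Otherwise, note that the vertex provided by Step 2 must be the foot of every long vertex in $W$. The ends of an exceptional edge also have the same foot. Hence all long vertices have a common foot $u$. To obtain (P), add a long vertex to $W$ if it has none, and apply Step 2.

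Label the cycle so that $u_0=u$, and put $\Pi=\{u_1,\dots,u_{m-1}\}$. Let $A$ be the set of vertices of $\pm(U-u)$ lying in $\Pi$ or adjacent to it. Let $Y$ be the set of long vertices in $A$, so that $I(y)=\{0,\dots,m\}$ for $y\in Y$. By (P), $A\cap-A=\emptyset$, and every edge between $A$ and $-A$ is exceptional. Exceptional edges join $Y$ to $-Y$.

**Step 5.** *We have $\pm(U-u)=A\cup-A$.*

Otherwise let $D$ be a component of the remaining vertices of $U-u$. By Step 3, each vertex of $D$ is joined to $u$ and to no other vertex of $C$. By (b), $D\cup u$ is balanced. Let $p\ne q$ lie in $N(\tilde D)$.

Suppose $p\in A$ and $q\in-A$. By (P), the set $C\cup D\cup\{|p|,|q|\}$ has an exceptional edge. Since $D$ has no long vertex, this gives $p\sim q$.

If neither this nor the reverse holds, then $p$ and $q$ both have neighbours in $\Pi$, or both in $-\Pi$. So (a) gives $p\sim q$ unless $q=-p$. In that case $p\in\pm R$, because $D\cup u$ is balanced, and again $p\sim q$. This contradicts (F1).

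**Step 6: conclusion.** Put $H=\Gamma[A\cup\{\pm u\}\cup\pm R]$ and $K=Y\cup\pm R$. Then $K$ is the set of common neighbours of $u$ and $-u$ in $H$. Its members are adjacent to both $u_0$ and $u_2$, so (a) shows that $K$ is a clique.

We claim that $H$ is chordal. By (a), a chordless cycle of length at least four contains either $\pm v$ with $v\in R$, or $\pm u$. In the first case it avoids $\pm u$ and lies in $(A\setminus Y)\cup K$, contrary to (f).

In the second case it consists of two paths from $u$ to $-u$. Each path either has a single interior vertex, which lies in $K$, or has its interior in $A\setminus Y$ and lies over a hole.

* Two paths of the first kind are impossible, because $K$ is a clique.
* Two paths of the second kind violate (b) at $u$.
* Suppose there is one of each, with interior vertex $p\in K$ and hole $C'$. If $p\in\pm R$, it is a hub of $C'$. If $p\in Y$, it is long for $C'$ by Step 1, and it has no neighbour in $-(A\setminus Y)$. Either way $p$ is adjacent to the interior of the other path, which gives a chord.

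This proves the claim.

A vertex of $A\setminus Y$ has all its $\Gamma$-neighbours in $H$, so it is not simplicial in $H$. By (D2), each vertex of $K$ is therefore adjacent to all other vertices of $H$. Hence the chordal graph $P=H-K$ has no simplicial vertex other than $u$ and $-u$, and these two are non-adjacent.

By (D1) we can order $P$, starting with $u$, so that the earlier neighbours of each vertex form a clique. The last vertex is simplicial, so it is $-u$.

Finally, define $\Delta$ on $Y$ by the relation $y\sim-y'$. Edges $ab,cd$ and non-edges $ac,bd$ would give the chordless cycle $a,-b,-c,d$, contrary to (a). So $\Delta$ is threshold. In the coordinates $x_p$, $p\in A\cup\{u\}$, we have $\mathcal A[U]=\mathcal T(\Delta,P)$. The clique $\pm R$ is adjacent to all of $\pm U$. This is operation (J), and Theorem B follows. ∎

## 6. Proof of Theorem A

Here $L=\emptyset$, so Theorem B gives the statement for $\mathcal A$ itself. It also shows that $\mathcal A$ is built by (S) and by products with basic arrangements.

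Suppose $\mathcal A$ arises from $\mathcal A'$ by (S), and let $X'$ be the projection of the flat $X$. If $X$ lies in a new hyperplane, then $\mathcal A^X\cong(\mathcal A')^{X'}$. Otherwise $\mathcal A^X$ arises by (S) from its localization $(\mathcal A')^{X'}$. Also, a restriction of a product is a product of restrictions. By induction it therefore suffices to treat a free restriction $\mathcal T^X$ of a basic arrangement.

The coordinates that do not vanish on $X$ fall into classes linked by the hyperplanes containing $X$. Choosing one coordinate per class exhibits $\mathcal T^X$ as a subarrangement of some $\mathcal B_{V'}$. Call a class *inner* if it contains $z_0$ or some $y_i$, and *outer* otherwise. Then:

* any two inner classes are joined;
* the members of an outer class are equal on $X$, and edges between outer coordinates have the form $x_u=x_v$;
* every $z_j|_X$ is an outer coordinate, or equals $\pm z_0|_X$ or some $y_i|_X$.

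Let $\Lambda$ be the part of $\mathcal T^X$ on its looped vertices. It is free. By Theorem B it suffices to show that $\Lambda$ has the Solomon property.

Let $A$ be the set of outer coordinates of $\Lambda$. Put $K=\{\pm z_0|_X\}$ if the class of $z_0$ is a vertex of $\Lambda$, and $K=\emptyset$ otherwise. If $A\ne\emptyset$, then Lemma 4.1(f) and (D1) give $v\in A$ whose neighbours in $A\cup K$ form a clique. Its other neighbours in $\Lambda$ have the form $y_i|_X$, and each of these is adjacent to all the other neighbours of $v$.

All vertices of $\Lambda$ are looped. So the neighbours of $v$, together with the zero form, are a set of forms as in (S). Remove $v$ and repeat.

We are left with a free subarrangement of type $B$ that contains all coordinate hyperplanes and in which any two vertices are joined. Such an arrangement is supersolvable [TT, §4], so it has the Solomon property [BEZ]. By Proposition 3.4, so does $\Lambda$. ∎

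## 7. Proof of Theorem C

Let $\mathcal C_1\subseteq\mathcal B_5$ be defined by the 17 forms
$$v,\quad h,\quad y_i,\quad y_i-v,\quad y_i\pm h\quad(1\le i\le3),\qquad y_i-y_j\quad(i<j).$$
It is built by (S) in the order $h,y_1,y_2,y_3,v$, so its exponents are $1,3,4,5,4$.

Let $\mathcal C_n\subseteq\mathcal B_{4n+1}$ consist of $n$ copies of $\mathcal C_1$ sharing only the coordinate $v$. In each copy, the logarithmic derivations killing $v$ form a free complement to the Euler derivation, with degrees $3,4,4,5$. By Saito's criterion, these derivations and the Euler derivation form a basis for $\mathcal C_n$. So $\mathcal C_n$ is free, with exponents $1$ and $n$ copies of $3,4,4,5$.

For a region $B$ of $\mathcal C_1$ with $v>0$, put
$$P_B=\sum_{C\subset\{v>0\}}t^{d(B,C)},\qquad Q_B=t^{16}P_B(1/t).$$
The regions with $v<0$ contribute $tQ_B$ to $\zeta(\mathcal C_1,B)$.

**Claim.** *$P_B\ne Q_B$ for every $B$.*

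Consider the regions with $v>0$ in which exactly $p$ of the $y_i$ are positive. Choose the order of the $y_i$, the sign of $h$, and the positions of $v$, $|h|$ and $-|h|$ among the $y_i$. This gives $12(p+1)^2(4-p)$ regions, that is, $48,144,216,192$ for $p=0,1,2,3$.

Over these regions, the sum of the signs of the $y_i$ is $2p-3$. The sum of the signs of the $y_i-v$ has mean $p-3$. The sum of the signs of the six forms $y_i\pm h$ has mean $2p-3$. Let $m(\ell)$ be the sum of the signs of $\ell$ over all regions with $v>0$. By symmetry,
$$m(y_i)=168,\qquad m(y_i-v)=-216,\qquad m(y_i\pm h)=84,\qquad m(h)=m(y_i-y_j)=0.$$

Suppose $P_B=Q_B$, and let $\epsilon(\ell)$ be the sign of $\ell$ on $B$. Then $Q_B(0)=1$, so $v=0$ is a wall of $B$. Hence $\epsilon(y_i-v)=\epsilon(y_i)$. Also the mean of $d(B,C)$ over the regions with $v>0$ is $8$, which says that $\sum_{\ell\ne v}\epsilon(\ell)m(\ell)=0$. Modulo $7$ this gives
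$$\epsilon(y_1)+\epsilon(y_2)+\epsilon(y_3)\equiv0\pmod 7,$$
which is impossible. The claim follows.

Now suppose $\mathcal C_n$ has the Solomon property. We may assume $v>0$ on the base region. Its projections $B_1,\dots,B_n$ to the copies satisfy
$$\prod_iP_{B_i}+t\prod_iQ_{B_i}=[2]\,\bigl([4][5]^2[6]\bigr)^n.\tag{3}$$
The roots of the three terms lie in a finite set, of size $c$ say, that does not depend on $n$.

The Mason–Stothers theorem says that coprime complex polynomials with $f_1+f_2=f_3$, not all constant, have degrees smaller than the number of distinct roots of $f_1f_2f_3$. Apply it to (3) after dividing by the greatest common divisor. It shows that a number which is not a root of the right side has multiplicity at most $c$ in each term on the left.

For $n>600c$, some region $B$ occurs more than $c$ times among the $B_i$. All roots of $P_B$ and $Q_B$ are then roots of unity different from $1$. In particular $Q_B(0)\ne0$, so $\deg P_B=16$. A real polynomial with such roots is palindromic. Thus $P_B=Q_B$, contrary to the claim.

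So $\mathcal C_n$ lacks the Solomon property for large $n$. Adding unused coordinates gives examples in every large dimension. ∎

## References

[AHMMS] T. Abe, T. Horiguchi, M. Masuda, S. Murai, T. Sato, *Hessenberg varieties and hyperplane arrangements*, J. Reine Angew. Math. 764 (2020).

[BEZ] A. Björner, P. Edelman, G. Ziegler, *Hyperplane arrangements with a lattice of regions*, Discrete Comput. Geom. 5 (1990).

[BT] K. Brandt, H. Terao, *Free arrangements and relation spaces*, Discrete Comput. Geom. 12 (1994).

[Di] G. A. Dirac, *On rigid circuit graphs*, Abh. Math. Sem. Univ. Hamburg 25 (1961).

[DP] M. DiPasquale, *A homological characterization for freeness of multi-arrangements*, arXiv:1806.05295.

[ER] P. Edelman, V. Reiner, *Free hyperplane arrangements between $A_{n-1}$ and $B_n$*, Math. Z. 215 (1994).

[JP] M. Jambu, L. Paris, *Combinatorics of inductively factored arrangements*, European J. Combin. 16 (1995).

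[LWZ] W. Liang, S. Wang, Y. Zhou, *Nice partitions of signed-graphic arrangements are inductive factorizations*, arXiv:2610.38412.

[MR] T. Möller, G. Röhrle, *Counting chambers in restricted Coxeter arrangements*, arXiv:1706.09649.

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[OY] S. Oh, H. Yoo, *Bruhat order, rationally smooth Schubert varieties, and hyperplane arrangements*, Proc. FPSAC 2010.

[Rö] G. Röhrle, *Arrangements of ideal type*, arXiv:1606.00617.

[Sl] W. Slofstra, *Rationally smooth Schubert varieties and inversion hyperplane arrangements*, Adv. Math. 285 (2015).

[St] R. Stanley, *Combinatorial reciprocity theorems*, Adv. Math. 14 (1974).

[ST] E. Sommers, J. Tymoczko, *Exponents for $B$-stable ideals*, Trans. Amer. Math. Soc. 358 (2006).

[STT] D. Suyama, M. Torielli, S. Tsujie, *Signed graphs and the freeness of the Weyl subarrangements of type $B_\ell$*, Discrete Math. 342 (2019).

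[SW] J. Shareshian, M. Wachs, *Chromatic quasisymmetric functions*, Adv. Math. 295 (2016).

[TT] M. Torielli, S. Tsujie, *Freeness of hyperplane arrangements between Boolean arrangements and Weyl arrangements of type $B_\ell$*, Electron. J. Combin. 27(3) (2020), P3.10.
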